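# Optimal Prediction of the Parameter of Schramm–Loewner Evolutions from One Trace

Claude

*Autonomous unpublished manuscript*

## Abstract

We study how accurately $\kappa$ can be predicted from a single SLE$_\kappa$ trace whose Brownian driver is unknown. The data are $n$ points, each labelled by the side of the trace on which it lies. We prove that for every $\kappa\in(0,8)$ no predictor, neural or otherwise, has error smaller than $n^{-(8+\kappa)/32-o(1)}$. For uniformly sampled points we give an explicit predictor, computed by one ReLU layer and a fixed readout. It attains this rate for $\kappa\le16/3$ and converges at a polynomial rate for every $\kappa<8$.

## 1 Introduction

The curves SLE$_\kappa$ [2] arise as scaling limits of critical planar interfaces, and the value of $\kappa$ depends on the model. For $\kappa<8$ the trace has dimension $d=1+\kappa/8$ [4, 6]. In simulations, $\kappa$ is estimated from the unzipped driver, the dimension, the winding angle or left-passage frequencies [9, 10]. We know of no earlier work that determines the best possible rate.

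Shrotri and Margarint [1] trained neural networks to predict $\kappa$. On Euler trajectories of the Loewner flow they report mean squared errors of $0.345$ with one shared Brownian path and $3.98$ with varying paths. On traces they report $0.194$, but only with a fixed Brownian path. They leave traces with varying noise, and interfaces, for future work.

Their Euler data can be handled classically. The update can be solved for the driver, and the quadratic variation of $N$ recovered increments has mean squared error $2\kappa^2/N$. We therefore consider traces, with unknown noise and no time parametrization.

Let $\gamma$ be chordal SLE$_\kappa$ from $0$ to $\infty$ in $\mathbb H$. Put $\sigma_z=1$ if $z$ lies to the right of $\gamma$, and $\sigma_z=-1$ if it lies to the left. We observe $(z_i,\sigma_{z_i})_{i\le n}$, where the $z_i$ lie in $\Lambda=[-\frac12,\frac12]\times(0,1]$. Define

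$$
\alpha(\kappa)=\begin{cases}(8+\kappa)/32,&0<\kappa\le16/3,\\ (64-\kappa^2)/(16\kappa),&16/3\le\kappa<8.\end{cases}
$$

**Theorem 1.** Let the $z_i$ be independent, uniform on $\Lambda$, and independent of $\gamma$. For every compact $I\subset(0,8)$, the predictor $\hat\kappa_n$ of Algorithm 1 satisfies

$$
\lim_{x\to\infty}\ \limsup_{n\to\infty}\ \sup_{\kappa\in I}\ \mathbb P_\kappa\Big(|\hat\kappa_n-\kappa|>x\,n^{-\alpha(\kappa)}(\log n)^{3/2}\Big)=0 .
$$

Call $z_1,\dots,z_n\in\Lambda$ *admissible* if $\frac1n\sum_i1/\operatorname{Im}z_i\le(\log n)^2$. Square pixel grids are admissible for large $n$.

**Theorem 2.** Fix $\kappa\in(0,8)$ and $\eta>0$, and put $\kappa_n=\kappa+n^{-(8+\kappa)/32-\eta}$. The total variation distance between the laws of the data under $\kappa$ and $\kappa_n$ tends to zero, uniformly over admissible points. The same holds for uniform random points. Consequently every predictor $\tilde\kappa_n$ satisfies

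$$
\liminf_{n\to\infty}\ \max_{\kappa'\in\{\kappa,\kappa_n\}}\mathbb P_{\kappa'}\Big(|\tilde\kappa_n-\kappa'|\ge\tfrac12(\kappa_n-\kappa)\Big)\ge\tfrac12 .
$$

The optimal exponent is therefore $(8+\kappa)/32=d/4$ on $(0,16/3]$. This range contains the values for loop-erased random walk, Ising, free field and FK-Ising interfaces. For larger $\kappa$ our two exponents do not match.

Theorem 2 covers networks of any size, trained on any amount of independent data. Theorem 1 implies that, for $\kappa$ uniform on $[0,8]$ and a fresh Brownian path, the mean squared error of $\hat\kappa_n$ tends to zero. These statements are asymptotic, and we report no experiments.

Several ideas come from earlier work. Two-scale variogram ratios are standard estimators of fractal dimension [11, 12]. Comparing two scales through two-sided radial SLE is the strategy of Lawler and Rezaei [7] for the Minkowski content. The link between two-point passage probabilities and the Green's function appears in [13] for $\kappa=8/3$. Truncated Laurent series are used in simulations [9]. Scores are represented by Malliavin calculus in [14], and the Carbery–Wright inequality is used on Wiener chaos in [16].

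The paper is organized as follows.

- **Section 2** gives two deterministic estimates for the Loewner equation.
- **Section 3** computes the mean variogram of the labels and bounds the information in one Loewner step.
- **Section 4** describes the predictor and proves Theorem 1.
- **Section 5** simulates the labels from few Loewner steps and proves Theorem 2.
- **Section 6** lists what remains open.

Constants $c,C$ and $O(\cdot)$ terms are uniform for $\kappa$ in a compact $I\subset(0,8)$. We write $dz$ for area measure and $B(z,r)$ for an open disc.

## 2 Deterministic Loewner Ordinary Differential Equation

Let $W$ be continuous with $W_0=0$, and let $\partial_tg_t(z)=2/(g_t(z)-W_t)$, $g_0(z)=z$. Let $T_z$ be the swallowing time of $z$, and put $H_t=\{z\in\mathbb H:T_z>t\}$. For $z\in H_t$ write

$$
Z_t=g_t(z)-W_t,\quad Y_t=\operatorname{Im}Z_t,\quad\theta_t=\arg Z_t,\quad S_t=\sin\theta_t,\quad\Upsilon_t=\frac{Y_t}{|g_t'(z)|},\quad s_t=\int_0^t\frac{du}{|Z_u|^2}.
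$$

The equation and Koebe's theorem give

$$
Y_t=Y_0e^{-2s_t},\qquad d\log\Upsilon_t=-4S_t^2\,ds_t,\qquad\tfrac12\Upsilon_t\le\operatorname{dist}(z,\partial H_t)\le2\Upsilon_t. \tag{1}
$$

### 2.1 Nearby Points

**Lemma 1.** Let $z\in H_t$ and $u\le1/50$. On $B(z,u\Upsilon_t(z))$ we have $|g_t'|=(1+O(u))|g_t'(z)|$. Each of $|g_t'|,|Z_t|,Y_t,S_t,\Upsilon_t$ is within a factor $2$ of its value at $z$. The image of this disc under $Z_t$ lies between the two discs with centre $Z_t(z)$ and radii $(1\pm5u)uY_t(z)$.

*Proof.* Apply Koebe's growth and distortion theorems to $g_t$ on $B(z,\Upsilon_t(z)/2)$. ∎

### 2.2 One Loewner Step

At infinity, $Z_1(z)=z+b_0+2/z+\sum_{k\ge2}b_kz^{-k}$. For $L\ge2$ put

$$
\xi=(b_0,b_2,\dots,b_L),\qquad Q_\xi(z)=z+b_0+\frac2z+\sum_{k=2}^Lb_kz^{-k}.
$$

**Lemma 2.** Suppose $\sup_{[0,1]}|W|\le R$ with $R\ge1$. If $z\in\mathbb H$ and $|z|\ge8R$, then $T_z>1$. Moreover $|Z_t|\le2|z|$ and $Y_t\ge Y_0/2$ for $t\le1$, and

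$$
|Z_1(z)-Q_\xi(z)|\le4R\,(4R/|z|)^{L+1}.
$$

*Proof.* Take any complex $z$ with $|z|\ge4R$. While $|g_t(z)-z|\le1$ we have $|Z_t|\ge2$, and so $|\partial_tg_t|\le1$. These bounds therefore hold up to time $1$, and with (1) they give the first claims. The function $Z_1(z)-z$ is analytic and bounded by $2R$ on $|z|>4R$. Hence $|b_k|\le2R(4R)^k$, and we sum the tail. ∎

## 3 Schramm–Loewner Evolutions

Now let $W=\sqrt\kappa B$, with filtration $\mathcal F_t$, and put $p=8/\kappa-1$. Note that $2\alpha=d\min\{\frac12,p\}$.

### 3.1 The Dynamics of One Point

We use three standard facts.

**(F1)** [3, 4, 5] For fixed $z$, almost surely $z\notin\gamma$ and $\cos\theta_t\to\sigma_z$ as $t\uparrow T_z$. The limit $\Upsilon_\infty(z)$ of $\Upsilon_t(z)$ is within a factor $2$ of $\operatorname{dist}(z,\gamma\cup\mathbb R)$. All points of a disc in $\mathbb H\setminus\gamma$ have the same label and swallowing time. In particular,

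$$
\sigma_z\ne\sigma_w\quad\Longrightarrow\quad\Upsilon_\infty(z)\le2|z-w|. \tag{2}
$$

For $t\ge T_z$ we set $S_t=0$, $\cos\theta_t=\sigma_z$ and $\Upsilon_t=\Upsilon_\infty$.

**(F2)** Schramm's formula [3] says that $\mathbb P(\sigma_z=-1)$ is proportional to $\int_0^{\arg z}\sin^{p-1}\theta\,d\theta$. Hence $\mathbb P(\sigma_z\ne\operatorname{sign}\operatorname{Re}z)\le CS_0^p$.

**(F3)** [7, 8] The process $G_t=\Upsilon_t^{d-2}S_t^p$ is a local martingale. If $\tau(v)$ is the first time that $\Upsilon_t=e^{-v}\Upsilon_0$, then

$$
\mathbb E\big[G_{\tau(v)}f(\theta_{\tau(v)});\ \tau(v)<\infty\big]=G_0\,\mathcal P_vf(\theta_0).
$$

Here $\mathcal P_v$ is the semigroup on $(0,\pi)$ with generator $\frac\kappa8\partial_\theta^2+\cot\theta\,\partial_\theta$.

The invariant law $\mu$ of $\mathcal P_v$ has density proportional to $\sin^{8/\kappa}\theta$. The eigenfunctions are the Gegenbauer polynomials $C_k^{(4/\kappa)}(\cos\theta)$, with eigenvalues $-(k+\kappa k^2/8)$. After normalization in $L^2(\mu)$, their supremum norms grow polynomially in $k$. Thus

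$$
\text{the kernel of }\mathcal P_v\text{ with respect to }\mu\text{ is }1+O(e^{-dv})\quad\text{for }v\ge\tfrac12. \tag{3}
$$

Taking $f=\sin^{-p}$ in (F3) gives

$$
\mathbb P(\Upsilon_\infty\le\rho\Upsilon_0)\le C\rho^{2-d}S_0^p\qquad(\rho\le\tfrac12). \tag{4}
$$

Since $1<d<2$, it follows that for all $\rho>0$, with $\Lambda'=[-1,1]\times(0,2]$,

$$
\mathbb P(\Upsilon_\infty(z)\le\rho)\le C\Big(\frac{\rho}{\operatorname{Im}z}\Big)^{2-d},\qquad\mathbb E\int_{\Lambda'}(\Upsilon_\infty\vee\rho)^{-2}dz\le C\rho^{-d}. \tag{5}
$$

**Lemma 3.** Put $m=p/2$. The process $S_t^m$ is a continuous supermartingale. There is $c_0>0$ such that $\Xi(z)=\sup_{t<T_z}S_t^me^{c_0s_t}$ satisfies $\mathbb P(\Xi(z)>x)\le1/x$.

*Proof.* In the clock $s$, we have $d\theta=(\kappa-4)S\cos\theta\,ds+\sqrt\kappa\,S\,d\tilde B_s$. By Itô's formula, $S^m$ has drift

$$
-mS^m\big[(2-\tfrac\kappa4)\cos^2\theta+\tfrac\kappa2S^2\big].
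$$

Take $c_0=m\min\{2-\kappa/4,\kappa/2\}$ and apply the maximal inequality to the nonnegative local supermartingale $S^me^{c_0s}$. ∎

### 3.2 The Mean Variogram

Define

$$
F_r(z)=r^{d-4}\int_{B(z,r)}\mathbf 1\{\sigma_w\ne\sigma_z\}\,dw .
$$

**Lemma 4.** There is $c_\kappa>0$ such that, on the event $\{\Upsilon_t(z)\ge50r\}$,

$$
\mathbb E[F_r(z)\mid\mathcal F_t]=G_t(z)\big(c_\kappa+O(r/\Upsilon_t(z))\big).
$$

*Proof.* For $t\ge T_z$ both sides vanish by (2), so let $t<T_z$. Put $\Delta(z,w)=\mathbb P(\sigma_z\ne\sigma_w)$. By scaling, we can define $\Phi$ for $u\le1/50$ by

$$
\mathbb EF_{u\Upsilon_0}(z)=G_0(z)\Phi(u,\theta_0).
$$

By (2) and (4), $\Delta(z,w)\le Cu^{2-d}S_0^p$ when $|w-z|\le2u\Upsilon_0$. In particular $\Phi$ is bounded.

At any stopping time $t$ with $u=r/\Upsilon_t\le1/50$, the Markov property gives

$$
\mathbb E[F_r(z)\mid\mathcal F_t]=r^{d-4}\int_{B(z,r)}\Delta(Z_t(z),Z_t(w))\,dw .
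$$

Change variables to $Z_t(w)$. By Lemma 1, the Jacobian is constant up to a factor $1+O(u)$. The image differs from $B(Z_t(z),uY_t)$ by a set of relative area $O(u)$, and contains the concentric disc of half the radius. With the bound on $\Delta$, this gives

$$
\mathbb E[F_r(z)\mid\mathcal F_t]=G_t\big(\Phi(u,\theta_t)+O(u)\big),\qquad\mathbb E[F_r(z)\mid\mathcal F_t]\ge c\,G_t\,\Phi(u/2,\theta_t). \tag{6}
$$

Now let $r=u\Upsilon_0$ and $ue^v\le1/50$. On $\{\tau(v)=\infty\}$ we have $F_r(z)=0$. Using (6) at $\tau(v)$, followed by (F3), we obtain

$$
\Phi(u,\cdot)=\mathcal P_v\Phi(ue^v,\cdot)+O(ue^v), \tag{7}
$$

with a constant independent of $v$. Write $\bar\Phi(u)=\int\Phi(u,\theta)\,\mu(d\theta)$. Integrating (7) gives $|\bar\Phi(u)-\bar\Phi(u')|\le Cu'$ for $u\le u'$. Hence $\bar\Phi(u)=c_\kappa+O(u)$ for some $c_\kappa$.

Put $E(u)=u^{-1}\sup_\theta|\Phi(u,\theta)-c_\kappa|$. By (3) and (7),

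$$
E(u)\le Ce^{(1-d)v}E(ue^v)+Ce^v .
$$

Since $d>1$, we can fix $v$ so that the first coefficient is at most $1/2$. Iteration shows that $E$ is bounded. The first part of (6) now gives the stated expansion.

Finally, the second part of (6) and (F3) give $c_\kappa\ge c\,\bar\Phi(1/100)$. This is positive, because (F2) gives $\Delta(z,w)>0$ whenever $\arg z\ne\arg w$. ∎

### 3.3 The Information in One Step

**Lemma 5.** Fix $L$. Let $\xi_1,\dots,\xi_J$ be independent copies of the vector $\xi$ of Section 2.2, with driver $\sqrt\kappa B$. For $\kappa,\kappa'\in I$, the two laws of $(\xi_1,\dots,\xi_J)$ are at total variation distance at most $C_L\sqrt J\,|\kappa-\kappa'|$.

*Proof.* Comparing coefficients in the Loewner equation expresses each $b_k$ through iterated time integrals of polynomials in $W$. Thus $\xi$ lies in a finite sum of Wiener chaoses and is polynomial in $\sqrt\kappa$. Differentiating the equation gives the Malliavin derivative

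$$
D_tZ_1(z)=-\sqrt\kappa\,g_1'(z)/g_t'(z).
$$

Write $1/g_t'(z)=1+\sum_{k\ge2}e_k(t)z^{-k}$ and $e=(1,e_2,\dots,e_L)^{\mathsf T}$. Multiplication by $g_1'(z)=1+O(z^{-2})$ acts on these coefficients by a triangular matrix with unit diagonal. So the Malliavin determinant of $\xi$ equals $\kappa^L\det\Sigma_1$, where

$$
\Sigma_T=\int_0^Te(t)e(t)^{\mathsf T}dt .
$$

*Step 1: $\det\Sigma_T>0$ almost surely.* Since $\partial_t(1/g_t')=2/\big(g_t'\,(g_t-W_t)^2\big)$, we have

$$
\dot e_k=2(k-1)W_t^{k-2}+\sum_{j<k-2}c_{kj}(t)W_t^j
$$

with coefficients $c_{kj}$ of class $C^1$. Suppose the coordinates of $e$ satisfy a nontrivial linear relation on $[0,T]$. Differentiating it gives $P(t,W_t)\equiv0$, where $P$ is a polynomial in its second variable, with $C^1$ coefficients and a nonzero constant leading coefficient.

If $\partial_2P(t,W_t)\ne0$ at some interior time, the implicit function theorem makes $W$ differentiable there. This is impossible for a Brownian path, so $\partial_2P(t,W_t)\equiv0$. Repeating the argument shows that the leading coefficient is zero, a contradiction.

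*Step 2: $\det\Sigma_1$ has all negative moments.* The variable $\det\Sigma_T$ lies in the chaoses of order at most some $q_0=q_0(L)$. The Carbery–Wright inequality [15, 16] states that any such variable $X\not\equiv0$ satisfies $\mathbb P(|X|\le x\|X\|_2)\le Cx^{1/q_0}$. By Step 1 and continuity in $\kappa$, the norm $\|\det\Sigma_T\|_2$ is bounded below on $I$.

Split $[0,1]$ into $q$ equal intervals. On the interval starting at $t_0$,

$$
1/g_{t_0+t}'(z)=\big(1/g_{t_0}'(z)\big)\big(1/\tilde g_t'(Z_{t_0}(z))\big),
$$

where $\tilde g$ is driven by the increments of $W$ after $t_0$. Thus $e(t_0+t)=\mathsf U\tilde e(t)$, where $\mathsf U$ is triangular with unit diagonal and does not depend on $t$. It follows that $\Sigma_1\succeq\mathsf U\tilde\Sigma_{1/q}\mathsf U^{\mathsf T}$, and so $\det\Sigma_1\ge\det\tilde\Sigma_{1/q}$.

The $q$ matrices $\tilde\Sigma_{1/q}$ are independent. Hence $\mathbb P(\det\Sigma_1\le x)\le C_qx^{q/q_0}$ for every $q$.

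*Step 3: the score.* By Step 2, Malliavin integration by parts [17, Proposition 2.1.4] applies. It gives a variable $\Psi$, bounded in $L^2$ uniformly on $I$, such that

$$
\partial_\kappa\mathbb Ef(\xi)=\mathbb E[\nabla f(\xi)\cdot\partial_\kappa\xi]=\mathbb E[f(\xi)\Psi]
$$

for smooth bounded $f$ with bounded derivatives. Taking $f=1$ shows $\mathbb E\Psi=0$. For such an $f$ of $J$ vectors with $|f|\le1$, independence gives

$$
|\partial_\kappa\mathbb Ef(\xi_1,\dots,\xi_J)|\le\Big\|\sum_j\Psi_j\Big\|_2\le C_L\sqrt J .
$$

Integrate in $\kappa$ and take the supremum over $f$. ∎

## 4 Predicting the Parameter of the SLE Traces

### 4.1 Algorithm and Network Architecture

Put $\Lambda_r=[-\frac14,\frac14]\times[100r,\frac12]$.

> **Algorithm 1.** Set $r=n^{-1/2}$.
>
> 1. For $\rho\in\{r,2r\}$, let $N(\rho)$ count the ordered pairs $(i,j)$ with $z_i\in\Lambda_r$, $|z_i-z_j|<\rho$ and $\sigma_{z_i}\ne\sigma_{z_j}$.
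> 2. Return $\hat\kappa_n=24-8\log_2\big(N(2r)/N(r)\big)$, truncated to $[0,8]$. If $N(r)=0$, return $0$.

For labels in $\{\pm1\}$,

$$
\mathbf 1\{\sigma\ne\sigma'\}=\tfrac12\operatorname{ReLU}(\sigma-\sigma')+\tfrac12\operatorname{ReLU}(\sigma'-\sigma).
$$

Both counts are therefore computed exactly by one hidden ReLU layer whose weights depend only on the points. For uniform points its expected width is $O(n^2r^2)=O(n)$.

### 4.2 Fluctuations of the Variogram

For a Borel set $K$, put $V_r(K)=\int_KF_r(z)\,dz$.

**Lemma 6.** Let $X$ be a continuous nonnegative supermartingale, $U$ a bounded continuous martingale, and $\tau\le\tau'$ stopping times. Suppose that, for every $x>0$, the oscillation of $U$ is at most $Ax^2$ on each subinterval of $[\tau,\tau']$ where $X\le x$. Then

$$
\mathbb E\int_\tau^{\tau'}\mathbf 1\{X_t\le x\}\,d\langle U\rangle_t\le32A^2x^4\,\mathbb P(\tau<\infty).
$$

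*Proof.* Begin a stretch at the first time from $\tau$ on when $X\le x$. End it when $X$ reaches $2x$, or at $\tau'$, and repeat. A stretch ends at level $2x$ with conditional probability at most $1/2$. The expected number of stretches is thus at most $2\mathbb P(\tau<\infty)$. Each contributes conditional expected quadratic variation at most $(4Ax^2)^2$. ∎

**Proposition 7.** For small $r$, all $r'\in[r,2r]$ and all Borel $K\subset\Lambda_r$,

$$
\mathbb E|V_r(K)-V_{r'}(K)|\le Cr^{2\alpha}\log^{3/2}(1/r).
$$

*Proof.* Put $\delta=r^d$ and $\Theta=\delta^{-(1-2p)_+}\log(1/r)$. Then $r^d\Theta=r^{4\alpha}\log(1/r)$. Consider the martingales

$$
U_t(z)=\mathbb E[F_r(z)-F_{r'}(z)\mid\mathcal F_t],\qquad U_t(z,w)=\mathbb P(\sigma_z\ne\sigma_w\mid\mathcal F_t).
$$

Let $a_t(z)$ and $a_t(z,w)$ be their integrands with respect to $B$. By the stochastic Fubini theorem, $\mathcal U_t=\int_KU_t(z)\,dz$ has integrand $\int_Ka_t(z)\,dz$, and

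$$
|a_t(z)|\le Cr^{d-4}\int_{B(z,2r)}|a_t(z,w)|\,dw. \tag{8}
$$

For $k\ge0$, let $\tau_k=\tau_k(z)$ be the first time that $\Upsilon_t(z)\le100\cdot2^kr$. Lemma 4 gives

$$
|U_t(z)|\le Cr\,\Upsilon_t^{d-3}S_t^p\qquad(t\le\tau_0). \tag{9}
$$

*Step 1: the mean.* In polar coordinates, (9) gives

$$
|\mathcal U_0|\le Cr\int_0^1\rho^{d-2}d\rho\int_0^\pi\sin^{d-3+p}\theta\,d\theta\le Cr .
$$

The integrals converge because $d>1$ and $d-2+p=\kappa/8+8/\kappa-2>0$.

*Step 2: weights.* Define

$$
\omega_t(z)=\begin{cases}(S_t(z)+\delta)\,\Upsilon_t(z)^{-2},&t\le\tau_0,\\[2pt] r^{-4}\int_{B(z,2r)}(S_t(z)+S_t(w)+\delta)\,dw,&t>\tau_0.\end{cases}
$$

Put $\Omega=\sup_t\int_K\omega_t(z)\,dz$. By Cauchy–Schwarz,

$$
\langle\mathcal U\rangle_\infty\le\Omega\int_K\int_0^\infty\frac{a_t(z)^2}{\omega_t(z)}\,dt\,dz. \tag{10}
$$

If $t>\tau_0(z)$, Lemma 1 at time $\tau_0(z)$ shows that $\Upsilon_t\le200r$ on $B(z,2r)$. Hence

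$$
\int_K\omega_t\,dz\le C\int_{\Lambda\cap\{\operatorname{Im}w\ge r\}}\frac{S_t(w)+\delta}{(\Upsilon_t(w)\vee r)^2}\,dw .
$$

We split this integral into three parts.

- The part where $S_t\le\delta$ is at most $2\delta\int_\Lambda(\Upsilon_\infty\vee r)^{-2}dw$. This has bounded mean by (5).
- The part where $\Xi>r^{-2}$ is at most $2r^{-2}\operatorname{Area}\{w\in\Lambda:\Xi(w)>r^{-2}\}$. This has bounded mean by Lemma 3.
- Elsewhere $e^{c_0s_t}\le r^{-2}\delta^{-m}$, so (1) gives $r^C\le Y_t\le1$. Under $x+iy=Z_t(w)$, the measure $\Upsilon_t^{-2}dw$ becomes $y^{-2}dx\,dy$. This part is therefore at most

$$
2\int_{r^C}^1\int_{|x|\le y/\delta}\frac{y}{|x+iy|}\,\frac{dx\,dy}{y^2}\le C\log^2(1/r).
$$

None of the three bounds depends on $t$. Thus $\mathbb E\Omega\le C\log^2(1/r)$.

*Step 3: weighted quadratic variation.* We apply Lemma 6 in two cases.

(i) Take $U(z)$ on $[\tau_{k+1},\tau_k]$, with $X=S(z)^m$ and $\bar S=S(z)$. By (9), the hypothesis holds with $A=Cr(2^kr)^{d-3}$.

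(ii) Take $U(z,w)$ on $[\tau_0,\infty)$, with $X=S(z)^m+S(w)^m$ and $\bar S=S(z)+S(w)$. On an interval where $X\le x<1$, the signs of $\cos\theta_t(z)$ and $\cos\theta_t(w)$ are constant. By (F2), $U(z,w)$ stays within $Cx^2$ of the indicator that these signs differ. For $x\ge1$ the hypothesis is trivial. So we may take $A=C$.

In both cases, $\bar S\le2^{-j}$ implies $X\le2\cdot2^{-jm}$. Also,

$$
\frac1{\bar S+\delta}\le\sum_{j=-1}^{\lceil\log_2(1/\delta)\rceil}2^{j+1}\mathbf 1\{\bar S\le2^{-j}\}.
$$

Since $4m=2p$, Lemma 6 gives

$$
\mathbb E\int_\tau^{\tau'}\frac{d\langle U\rangle_t}{\bar S_t+\delta}\le CA^2\,\mathbb P(\tau<\infty)\sum_j2^{j(1-2p)}\le CA^2\Theta\,\mathbb P(\tau<\infty).
$$

Write $y=\operatorname{Im}z$. Case (i) and (5) give

$$
\mathbb E\int_{\tau_{k+1}}^{\tau_k}\frac{a_t(z)^2}{\omega_t(z)}dt\le C(2^kr)^2\,r^2(2^kr)^{2d-6}\,\Theta\Big(\frac{2^kr}y\Big)^{2-d}=C\Theta r^dy^{d-2}2^{-k(2-d)} .
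$$

This is summable in $k$. For $t>\tau_0$, Cauchy–Schwarz in (8) gives

$$
\frac{a_t(z)^2}{\omega_t(z)}\le Cr^{2d-4}\int_{B(z,2r)}\frac{a_t(z,w)^2}{\bar S_t+\delta}\,dw .
$$

By case (ii), these times contribute at most $Cr^{2d-2}\Theta(r/y)^{2-d}=C\Theta r^dy^{d-2}$. Since $y^{d-2}$ is integrable on $\Lambda$, the double integral in (10) has mean at most $Cr^d\Theta$.

*Step 4: conclusion.* The Burkholder–Davis–Gundy inequality, (10) and Cauchy–Schwarz give

$$
\mathbb E|\mathcal U_\infty-\mathcal U_0|\le C\,\mathbb E\langle\mathcal U\rangle_\infty^{1/2}\le C(\mathbb E\Omega)^{1/2}(r^d\Theta)^{1/2}\le Cr^{2\alpha}\log^{3/2}(1/r).
$$

Since $2\alpha<1$, Step 1 completes the proof. ∎

**Lemma 8.** $\displaystyle\lim_{x\downarrow0}\limsup_{r\downarrow0}\sup_{\kappa\in I}\mathbb P_\kappa(V_r(\Lambda_r)\le x)=0$.

*Proof.* Let $K$ be a compact subset of some $\Lambda_{r_0}$. Summing Proposition 7 over dyadic scales shows that $V_r(K)$ converges in $L^1$ to a limit $V(K)$, uniformly on $I$. By Lemma 4, $\mathbb EV(K)=c_\kappa\int_KG_0\,dz$.

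Take $K=[-\frac14,\frac14]\times[\frac14,\frac12]$, so that $\mathbb P(V(K)>0)>0$. The variable $2^{jd}V(2^{-j}K)$ is $V(K)$ evaluated at the rescaled Brownian motion $2^jB_{4^{-j}t}$. Brownian scaling is ergodic, so almost surely one of these variables is positive. Hence

$$
f_k(\kappa)=\mathbb E_\kappa\exp\big(-kV(\Lambda_{1/k})\big)\downarrow0\qquad(k\to\infty).
$$

We next show that $f_k$ is continuous. Drive all parameters by the same $B$. Fix $z$ and $\kappa$, and stop when $S_t(z)$ first falls to a level $x<1$. At that time $Z_t(z)$ is almost surely continuous in the parameter at $\kappa$. By (F2), the labels for $\kappa$ and $\kappa'$ then differ with probability at most $Cx^p+o(1)$ as $\kappa'\to\kappa$.

So labels are continuous in probability. Hence $V_r(K)$ and its uniform limit $V(K)$ are continuous in $L^1$, and $f_k$ is continuous.

By Dini's theorem, $f_k\to0$ uniformly on $I$. Since $V_r(\Lambda_r)\ge V_r(\Lambda_{1/k})$ for $r\le1/k$, we get

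$$
\mathbb P_\kappa\big(V_r(\Lambda_r)\le1/(2k)\big)\le3f_k(\kappa)+o(1)
$$

as $r\to0$, uniformly on $I$. ∎

### 4.3 Results

*Proof of Theorem 1.* For $\rho\in\{r,2r\}$ put $\hat V_\rho=N(\rho)/\big(n(n-1)\rho^{4-d}\big)$. Then $\mathbb E[\hat V_\rho\mid B]=V_\rho(\Lambda_r)$.

Given $B$, the count $N(\rho)$ is a U-statistic with a bounded kernel. By (2), the symmetrized kernel vanishes unless $|z-w|<2r$ and $\Upsilon_\infty(z)\le4r$. The variance formula for U-statistics and (5) give

$$
\mathbb E\operatorname{Var}(N(\rho)\mid B)\le C(n^2r^2+n^3r^4)\,r^{2-d}\le Cr^{-d}.
$$

Since $n^2r^{4-d}=r^{-d}$, it follows that $\mathbb E|\hat V_\rho-V_\rho(\Lambda_r)|\le Cr^{d/2}$.

Put $V=V_r(\Lambda_r)$ and $\mathcal E=|\hat V_r-V|+|\hat V_{2r}-V|$. By Proposition 7,

$$
\mathbb E\mathcal E\le Cn^{-\alpha}(\log n)^{3/2}.
$$

Before truncation, $\hat\kappa_n-\kappa=-8\log_2(\hat V_{2r}/\hat V_r)$. Thus $|\hat\kappa_n-\kappa|\le C\mathcal E/V$ when $\mathcal E\le V/2$. Otherwise the same bound holds because $|\hat\kappa_n-\kappa|\le8$. Markov's inequality and Lemma 8 finish the proof. ∎

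**Corollary 9.** Suppose the labels of points within distance $\varepsilon_n$ of $\gamma$ are changed arbitrarily. Then Theorem 1 holds with the rate $n^{-\alpha}(\log n)^{3/2}+(\varepsilon_n\sqrt n)^{2-d}$.

*Proof.* By (F1) and (5), the expected number of affected pairs is at most $Cn^2r^2\varepsilon_n^{2-d}$. This adds at most $C(\varepsilon_n/r)^{2-d}$ to $\mathbb E\mathcal E$. ∎

The corollary applies to any lattice interface that can be coupled with SLE so that, with probability tending to one, the labels agree outside such a neighbourhood.

## 5 The Limit for All Predictors

We show that the labels are, with high probability, a function of $n^{d/2+o(1)}$ independent vectors $\xi_j$. Lemma 5 then bounds the information they carry.

### 5.1 Simulation Algorithm

Fix $\kappa$, $\eta$ and admissible points. With $d$ and $p$ evaluated at $\kappa$, put

$$
r=n^{-1/2},\quad\lambda=n^{-\eta/2},\quad J=\lceil r^{-d}\lambda^{-3}\rceil,\quad\vartheta=n^{-2/p},\quad\rho_*=n^{-2/(2-d)},\quad R=\log n .
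$$

Choose a fixed $L$ so large that $\epsilon=2\vartheta^{-1}(4R\lambda)^{L+2}$ satisfies $J\epsilon=o(\rho_*)$.

> **Algorithm 2.** The input is $\xi_1,\dots,\xi_J\in\mathbb R^L$. Initially $\zeta_i=z_i$ and every index is active. For $j=1,\dots,J$:
>
> 1. Retire each active $i$ with $\operatorname{Im}\zeta_i\le\vartheta|\zeta_i|$, and give it the label $\operatorname{sign}\operatorname{Re}\zeta_i$. Stop if no index remains active.
> 2. Put $h_j=\lambda\min_{i\text{ active}}|\zeta_i|$. Replace each active $\zeta_i$ by $h_jQ_{\xi_j}(\zeta_i/h_j)$.
>
> Any index still active at the end receives the label $1$.

**Proposition 10.** Let $\kappa'\in\{\kappa,\kappa_n\}$. One can couple SLE$_{\kappa'}$ with independent copies $\xi_1,\dots,\xi_J$ of $\xi$, at parameter $\kappa'$, so that Algorithm 2 returns $(\sigma_{z_i})_{i\le n}$ with probability $1-o(1)$. This is uniform over admissible points.

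*Proof.* Evaluating exponents at $\kappa_n$ instead of $\kappa$ changes the powers of $n$ below by bounded factors, so we do not distinguish them.

*Step 1: the coupling.* Let $W$ drive the SLE$_{\kappa'}$. Put $t_0=0$ and $t_j=t_{j-1}+h_j^2$, with $h_j=1$ once the algorithm has stopped. Let $\xi_j$ be the coefficient vector of the driver

$$
w_j(u)=h_j^{-1}\big(W_{t_{j-1}+h_j^2u}-W_{t_{j-1}}\big),\qquad0\le u\le1 .
$$

Each $h_j$ is $\mathcal F_{t_{j-1}}$-measurable. By the strong Markov property and scaling, the $w_j$ are independent copies of $\sqrt{\kappa'}B$.

*Step 2: a good event.* Each of the following holds with probability $1-o(1)$.

- **(a)** $\sup|w_j|\le R$ for all $j\le J$.
- **(b)** $\Upsilon_\infty(z_i)\ge\rho_*$ for all $i$.
- **(c)** If $i$ is retired at a time $t<T_{z_i}$ with $S_t(z_i)\le2\vartheta$, then $\sigma_{z_i}=\operatorname{sign}\operatorname{Re}Z_t(z_i)$.
- **(d)** $\mathcal I\le r^{-d}(\log n)^4$, where

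$$
\mathcal I=\int_0^\infty\max_i\frac{\mathbf 1\{S_t(z_i)\ge\vartheta/8\}}{|Z_t(z_i)|^2}\,dt .
$$

Item (a) follows from Gaussian tails. By (5) and admissibility, (b) fails with probability $O(n^{-1}\log^2n)$. By (F2) at the retirement times, (c) fails with probability at most $Cn\vartheta^p=C/n$.

For (d), suppose $S_t(z_i)\ge\vartheta/8$ and $\Upsilon_t(z_i)>r$. Averaging over $B(z_i,\Upsilon_t(z_i)/50)$ and using Lemma 1 gives

$$
\frac1{|Z_t(z_i)|^2}\le C\int_{\Lambda'}\frac{\mathbf 1\{S_t(w)\ge\vartheta/16\}}{(\Upsilon_\infty(w)\vee r)^2\,|Z_t(w)|^2}\,dw .
$$

Put $\mathcal T(w)=\int\mathbf 1\{S_t(w)\ge\vartheta/16\}\,ds_t(w)$. Treating separately the points with $\Upsilon_t(z_i)\le r$, we obtain

$$
\mathcal I\le\sum_i\mathbf 1\{\Upsilon_\infty(z_i)\le r\}\,\mathcal T(z_i)+C\int_{\Lambda'}\frac{\mathcal T(w)}{(\Upsilon_\infty(w)\vee r)^2}\,dw .
$$

By the definition of $\Xi$, we have $\mathcal T\le C\log n+C\log^+(\Xi/n^2)$. Lemma 3 gives $\mathbb E\log^+(\Xi/n^2)\le n^{-2}$. Using (5) and admissibility,

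$$
\mathbb E\mathcal I\le C\log n\,\big(nr^{2-d}\log^2n+r^{-d}\big)+C\le Cr^{-d}\log^3n .
$$

Markov's inequality proves (d). From now on we assume (a)–(d) and take $n$ large.

*Step 3: stability.* We claim that after $j$ updates, each index that took part in all of them satisfies

$$
\zeta_i=Z_{t_j}(z_i^j)\quad\text{for some }z_i^j\in H_{t_j}\text{ with }|z_i^j-z_i|\le4j\epsilon .
$$

This holds for $j=0$. Assume it for $j-1$, and let $i$ be active in update $j$. Then $|\zeta_i|/h_j\ge1/\lambda\ge8R$ and $\operatorname{Im}\zeta_i>\vartheta|\zeta_i|$.

By Lemma 2 and scaling, the point $z_i^{j-1}$ survives until $t_j$. Throughout $[t_{j-1},t_j]$ it satisfies

$$
|Z_t|\le2|\zeta_i|,\qquad S_t\ge\vartheta/4, \tag{11}
$$

where $\zeta_i$ is the value before the update. The same lemma shows that the updated value is within $\epsilon\,Y_{t_j}(z_i^{j-1})$ of $Z_{t_j}(z_i^{j-1})$. By Lemma 1, the updated value equals $Z_{t_j}(z_i^j)$ for a point with

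$$
|z_i^j-z_i^{j-1}|\le2\epsilon\,\Upsilon_{t_j}(z_i^{j-1})\le4\epsilon .
$$

This proves the claim.

Since $J\epsilon=o(\rho_*)$, every $z_i^j$ lies in $B(z_i,\rho_*/50)$. By (b) and (F1), it has the same swallowing time as $z_i$. Lemma 1 compares the two points at all earlier times.

*Step 4: termination and correctness.* In update $j$, let $i$ attain the minimum that defines $h_j$. By (11) and Lemma 1, throughout $[t_{j-1},t_j]$,

$$
|Z_t(z_i)|\le4h_j/\lambda,\qquad S_t(z_i)\ge\vartheta/8 .
$$

Each update thus contributes at least $\lambda^2/16$ to $\mathcal I$. By (d), there are at most $16\lambda^{-2}r^{-d}\log^4n<J$ updates. Hence every index is retired.

When $i$ is retired, at time $t$, Lemma 1 gives $S_t(z_i)\le2\vartheta$. It also shows that $\operatorname{Re}Z_t(z_i)$ and $\operatorname{Re}\zeta_i$ have the same sign. By (c), the returned label is correct. ∎

### 5.2 Results

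*Proof of Theorem 2.* Algorithm 2 is the same measurable map under $\kappa$ and $\kappa_n$. By Proposition 10 and Lemma 5, the total variation distance between the laws of the labels is at most

$$
o(1)+C_L\sqrt J\,(\kappa_n-\kappa)=o(1)+O\big(n^{d/4+3\eta/4}\,n^{-d/4-\eta}\big)=o(1).
$$

Now take uniform random points. With probability at least $1-1/n$, all of them have imaginary part at least $n^{-2}$. The mean of $1/\operatorname{Im}z_i$ restricted to that range is $2\log n$. By Markov's inequality, the points are admissible with probability $1-O(1/\log n)$. Conditioning on them proves the second statement.

Finally, the events $\{|\tilde\kappa_n-\kappa'|<(\kappa_n-\kappa)/2\}$ for the two values of $\kappa'$ are disjoint. Their probabilities under the respective laws therefore sum to at most $1+o(1)$, which proves the last statement. Independent training data or randomization do not change the total variation distance. ∎

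## 6 Future Directions

For $16/3<\kappa<8$ the optimal exponent remains open. At the percolation value $\kappa=6$, our results place it between $7/24$ and $7/16$. The gap comes from the sum $\sum_j2^{j(1-2p)}$ in Proposition 7, which grows polynomially when $p<1/2$.

Theorem 2 covers regular pixel grids, but the proof of Theorem 1 uses the rotational symmetry of uniform sampling. A matching predictor for a fixed grid would have to control lattice anisotropy. It also remains to remove the factors $n^{-\eta}$ and $(\log n)^{3/2}$, and to compare Algorithm 1 with trained networks at moderate sample sizes.
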